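# A Short Proof of the Extremality of the BEC and the BSC for Gallager's $E_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsan showed that, among binary input channels with a given value of Gallager's function $E_0$ at one parameter, the binary erasure channel and the binary symmetric channel are extremal for $E_0$ and for its derivative at a range of other parameters. We derive all cases of her theorem from one convexity lemma, which is proved by comparing two power series term by term. The extremality of $E_0$ is obtained for all parameters with $\frac1{1+\rho_1}+\frac1{1+\rho_2}\ge\frac12$, and this condition is best possible. We also correct the direction of the hypothesis in four cases of the original statement.

## I. Introduction

Many bounds on the error probability of codes are expressed through Gallager's function $E_0(\rho,W)$. The random coding exponent uses it for $\rho\in[0,1]$, the list decoding exponent for $\rho>0$ [2], and Arimoto's strong converse for $\rho\in(-1,0]$ [3]. Its slope at $\rho=0$ is the mutual information. It is therefore useful to know what one point of an $E_0$ curve says about the rest of the curve.

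For binary input discrete memoryless channels (B-DMCs) with uniform input, the answer is given by the binary erasure channel (BEC) and the binary symmetric channel (BSC). Arıkan and Telatar [4] compared channels of equal slope $E_0'(\rho)$, for $\rho\in[0,1]$. Guillén i Fàbregas, Land and Martinez [5] compared symmetric channels of equal capacity. Alsan compared channels of equal $E_0(\rho_1)$, first on $[0,1]$ in [6] and then for all $\rho_1>-1$ in [1, Theorem 1]. Later, Sakai and Iwata [7] proved sharp bounds between conditional Rényi entropies. Their two-sided bound for binary alphabets corresponds to $E_0$ with both parameters at most $1$.

The proof in [1] has two convexity lemmas, one for $E_0$ and one for $E_0'$. Both rest on a sign analysis that differentiates in $\rho$ and then, at $\rho=3$, four more times in the channel variable. The theorem is assembled from them with a differential inequality and a separate limiting argument for $\rho_1=0$.

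This paper gives a proof with one convexity lemma and none of these further steps. The function whose sign is studied in [1] is replaced by a comparison of power series with coefficients $1-s+s^2-\dots+s^{2n}$, and that comparison reduces to
$$b(1-b)-a(1-a)=(b-a)(1-a-b).$$
The bounds on $E_0'$ then follow from those on $E_0$ by taking a derivative at a point where the curves meet. The same identity explains the constant $3$ in [1] and shows that it cannot be increased.

Several ingredients come from earlier work. The representation of $E_0$ by a random variable $Z$ is from [4]. Bounding a convex function by Jensen's inequality and by its chord is the method of [1] and [5], and the use of matched BECs and BSCs follows [1]. Differentiation at a point of contact is used in [5], at $\rho=0$, for the dispersion. Up to normalization, our function $M_s$ appears as $\gamma$ in [1, Appendix II] and also in [7, Lemma 4]. What we add is the termwise comparison, the exact range that it gives, and the resulting single treatment of all cases.

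Section II sets up the notation and records two elementary lemmas. Section III states the theorem, recovers the result of [1], gives the proof, and shows that the range is sharp. Section IV concludes. The two calculations needed are in the Appendices.

## II. Preliminaries

### A. Definition of $E_0$ and Related Quantities

Let $W$ be a B-DMC with inputs $\{0,1\}$ and a finite output alphabet. No symmetry is assumed. Logarithms are natural, $\rho>-1$ throughout, and $\alpha=1/(1+\rho)$. Under the uniform input,
$$E_0(\rho,W)=-\log\sum_y\Big[\tfrac12W(y|0)^\alpha+\tfrac12W(y|1)^\alpha\Big]^{1+\rho},\qquad R(\rho,W)=\frac{\partial}{\partial\rho}E_0(\rho,W).$$
We have $E_0(0,W)=0$ and $R(0,W)=I(W)$, the mutual information under the uniform input [2, Section 5.6]. Since $E_0$ changes sign at $\rho=0$, it is convenient to work with
$$I_\rho(W)=\frac{E_0(\rho,W)}{\rho}\quad(\rho\ne0),\qquad I_0(W)=I(W).$$

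### B. A Normalized Representation of $E_0$

Let $Y$ be the channel output under the uniform input, and put
$$Z=\frac{|W(Y|0)-W(Y|1)|}{W(Y|0)+W(Y|1)}\in[0,1],\qquad g(\rho,z)=\Big[\tfrac12(1+z)^\alpha+\tfrac12(1-z)^\alpha\Big]^{1+\rho}.$$
The numbers $W(y|0)$ and $W(y|1)$ are $(1\pm Z)\,\mathbb P[Y=y]$ in some order. Hence $E_0(\rho,W)=-\log\mathbb E[g(\rho,Z)]$.

We rescale $g$, as in the proof of [1, Lemma 4], by setting
$$h_\rho(z)=\frac{1-g(\rho,z)}{1-2^{-\rho}}\quad(\rho\neq0),\qquad h_0(z)=\frac{(1+z)\log(1+z)+(1-z)\log(1-z)}{2\log2},$$
and we define $C_\rho(W)=\mathbb E[h_\rho(Z)]$. Then
$$C_\rho(W)=\frac{1-e^{-\rho I_\rho(W)}}{1-2^{-\rho}}\quad(\rho\ne0),\qquad C_0(W)=\frac{I_0(W)}{\log2}.\tag{1}$$
For every $\rho$, the right side is strictly increasing in $I_\rho(W)$. Thus $C_\rho$ and $I_\rho$ order channels in the same way.

The following lemma is a direct calculation, given in Appendix I.

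**Lemma 1.** *The function $h_\rho$ is a continuous, strictly increasing map of $[0,1]$ onto itself. Let $s=1-2\alpha$ and*
$$M_s(u)=\sum_{n\ge0}\big(1-s+s^2-\dots+s^{2n}\big)\frac{u^{2n+1}}{(2n+1)!}.\tag{2}$$
*For $u>0$, both $h_\rho'(\tanh u)$ and $M_s(u)$ are positive, and*
$$\frac{d}{du}\log h_\rho'(\tanh u)=\frac{\cosh u}{M_s(u)}.\tag{3}$$

### C. Two Facts about BECs and BSCs

For a BEC with erasure probability $\epsilon$, $Z$ equals $0$ with probability $\epsilon$ and $1$ otherwise. For a BSC with crossover probability $x\in[0,\frac12]$, $Z$ is the constant $1-2x$. Therefore
$$C_\rho(BEC)=1-\epsilon,\qquad C_\rho(BSC)=h_\rho(1-2x).\tag{4}$$

**Lemma 2.** *Fix $\rho>-1$.*

1. *For every $W$ there are a BEC and a BSC with the same $I_\rho$ as $W$.*
2. *Among BECs, and among BSCs, $R(\rho,\cdot)$ is a strictly increasing function of $I_\rho$.*

*Proof.* By (4) and Lemma 1, $C_\rho$ decreases strictly and continuously from $1$ to $0$ as $\epsilon$ runs over $[0,1]$ or $x$ over $[0,\frac12]$. Since $C_\rho(W)\in[0,1]$, the first claim follows.

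For the second, differentiate
$$E_0(\rho,BEC)=-\log\big(\epsilon+2^{-\rho}(1-\epsilon)\big),\qquad E_0(\rho,BSC)=\rho\log2-(1+\rho)\log\big(x^\alpha+(1-x)^\alpha\big)$$
to get
$$R(\rho,BEC)=\frac{(1-\epsilon)\log2}{1-\epsilon+2^\rho\epsilon},\qquad R(\rho,BSC)=\log2-\mathcal H\Big(\frac{x^\alpha}{x^\alpha+(1-x)^\alpha}\Big),\tag{5}$$
where $\mathcal H$ is the binary entropy function. These are strictly decreasing in $\epsilon$ and in $x$, respectively. ∎

## III. Extremality Results

Call two parameters $\rho_1,\rho_2>-1$ *admissible* if
$$\frac1{1+\rho_1}+\frac1{1+\rho_2}\ge\frac12.\tag{6}$$
This holds when both are at most $3$. It also holds when one of them is at most $1$.

**Theorem 1.** *Let $\rho_1,\rho_2$ be admissible. Let $W$ be a B-DMC, $BSC$ a binary symmetric channel, and $BEC$ a binary erasure channel.*

*(Part 1) Let $\rho_2\ge\rho_1$. If*
$$I_\rho(BSC)\le I_\rho(W)\le I_\rho(BEC)\tag{7}$$
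*holds at $\rho=\rho_1$, then it holds at $\rho=\rho_2$. If moreover $\rho_2\in[0,3]$, then*
$$R(\rho_2,BSC)\le R(\rho_2,W)\le R(\rho_2,BEC).\tag{8}$$

*(Part 2) Let $\rho_2\le\rho_1$. If*
$$I_\rho(BEC)\le I_\rho(W)\le I_\rho(BSC)\tag{9}$$
*holds at $\rho=\rho_1$, then it holds at $\rho=\rho_2$. If moreover $\rho_2\le0$, then*
$$R(\rho_2,BEC)\le R(\rho_2,W)\le R(\rho_2,BSC).\tag{10}$$

*In both parts, the conclusions about $BSC$ need only the hypothesis about $BSC$, and likewise for $BEC$. A strict hypothesis gives strict conclusions.*

To recover the theorem of [1], write $F{\uparrow}$ for the chain $F(BSC)\le F(W)\le F(BEC)$, and $F{\downarrow}$ for the reversed chain.

**Corollary 1** ([1, Theorem 1], with the correction in Remark 1). *In each row below, the hypothesis at $\rho_1$ implies the conclusions at $\rho_2$. Strict hypotheses give strict conclusions, except for $E_0$ at $\rho_2=0$.*

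| Labels in [1] | $\rho_1$ | $\rho_2$ | Hypothesis | Conclusions | Part of Theorem 1 |
|---|---|---|---|---|---|
| (b), (c) | $[0,3]$ | $[\rho_1,3]$ | $I_{\rho_1}{\uparrow}$ | $R{\uparrow}$, $E_0{\uparrow}$ | 1 |
| (d), (e) | $(-1,0]$ | $(-1,\rho_1]$ | $I_{\rho_1}{\downarrow}$ | $R{\downarrow}$, $E_0{\uparrow}$ | 2 |
| (f) | $(-1,0]$ | $[0,\infty)$ | $I_{\rho_1}{\uparrow}$ | $E_0{\uparrow}$ | 1 |
| (g) | $[0,1]$ | $[\rho_1,\infty)$ | $I_{\rho_1}{\uparrow}$ | $E_0{\uparrow}$ | 1 |
| (h) | $(1,\infty)$ | $[0,1]$ | $I_{\rho_1}{\downarrow}$ | $E_0{\downarrow}$ | 2 |
| (i) | $(1,\infty)$ | $(-1,0]$ | $I_{\rho_1}{\downarrow}$ | $E_0{\uparrow}$ | 2 |

*In particular, if the three channels have the same $I_{\rho_1}$, then all the conclusions listed for that $\rho_1$ hold.*

*Proof.* In the first row both parameters are at most $3$. In every other row one of them is at most $1$. Apply the indicated part of Theorem 1, and multiply the inequalities for $I_{\rho_2}$ by $\rho_2$. ∎

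*Remark 1.* The ranges and conclusions in the table are exactly those of [1]. The hypothesis printed there is $I_{\rho_1}{\uparrow}$ for $\rho_1\ge0$, and $E_0(\rho_1,\cdot){\uparrow}$, that is $I_{\rho_1}{\downarrow}$, for $\rho_1<0$. It agrees with the table except in four cases:

- (d) and (e) with $\rho_1=0$;
- (f) with $\rho_1<0$;
- (h);
- (i).

In these cases the printed implication is false. Let $W$ be the BEC with $\epsilon=\frac12$, and take one of $BSC$, $BEC$ noiseless and the other useless. Then $I_\rho$ and $R(\rho,\cdot)$ order the three channels strictly, and in the same direction for every $\rho$. In each of the four cases, the printed statement would reverse that direction for $\rho_2\neq 0$. So the correction is necessary. It makes no difference when the hypothesis holds with equality, which is the situation described in the abstract of [1].

*Remark 2.* The output alphabet is taken finite only so that $E_0$ is plainly differentiable. By (5), $|\partial g/\partial\rho|\le g\log2\le2\log2$. One may therefore differentiate under the expectation for any law of $Z$, and the proof applies to arbitrary output alphabets.

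### A. The Convexity Lemma

Theorem 1 follows from one lemma, proved in Appendix II.

**Lemma 3.** *If $\lambda\le\mu$ are admissible, then $f=h_\mu\circ h_\lambda^{-1}$ is convex on $[0,1]$.*

By Lemma 1, $f$ is also strictly increasing, with $f(0)=0$ and $f(1)=1$.

### B. Proof of Theorem 1

*The inequalities for $I_\rho$.* Let $\lambda\le\mu$ be the numbers $\rho_1,\rho_2$ in increasing order, and put $T=h_\lambda(Z)$. Then $C_\lambda(W)=\mathbb E[T]$ and $C_\mu(W)=\mathbb E[f(T)]$. By Lemma 3, Jensen's inequality and the chord bound $f(t)\le t$ give
$$f\big(C_\lambda(W)\big)\le C_\mu(W)\le C_\lambda(W).$$
By (4), the left inequality is an equality for a BSC, and the right one is an equality for a BEC. Hence
$$\begin{aligned}C_\mu(W)-C_\mu(BSC)&\ \ge\ f\big(C_\lambda(W)\big)-f\big(C_\lambda(BSC)\big),\\ C_\mu(BEC)-C_\mu(W)&\ \ge\ C_\lambda(BEC)-C_\lambda(W).\end{aligned}\tag{11}$$

In Part 1 we have $\lambda=\rho_1$. The hypothesis makes the right sides of (11) nonnegative, so the left sides are nonnegative. In Part 2 we have $\mu=\rho_1$. The hypothesis makes the left sides nonpositive, so the right sides are nonpositive. Since $f$ is strictly increasing, (1) turns these statements into (7) and (9) at $\rho_2$. The two lines of (11) are used separately, and each preserves strictness.

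*The inequalities for $R$.* Write $\rho=\rho_2$, so that $\rho\le3$. If $\rho=0$, then $R(0,\cdot)=I_0$ and there is nothing more to prove. Let $\rho\ne0$, and use Lemma 2 to choose $BSC^*$ and $BEC^*$ with the same $I_\rho$ as $W$.

Every $r\in(-1,\rho)$ forms an admissible pair with $\rho$. So the first assertion of Part 2, just proved, gives
$$I_r(BEC^*)\le I_r(W)\le I_r(BSC^*),$$
with equality at $r=\rho$. Subtract this common value, divide by $r-\rho<0$, and let $r\uparrow\rho$. This gives
$$\partial_\rho I_\rho(BSC^*)\le\partial_\rho I_\rho(W)\le\partial_\rho I_\rho(BEC^*),$$
where the channels are held fixed in the derivatives. Since $R=I_\rho+\rho\,\partial_\rho I_\rho$, the starred channels satisfy (8) if $\rho>0$, and (10) if $\rho<0$.

It remains to remove the stars. In Part 1, inequality (7) at $\rho$ says that $I_\rho(BSC)\le I_\rho(BSC^*)$ and $I_\rho(BEC^*)\le I_\rho(BEC)$. Lemma 2 then gives
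$$R(\rho,BSC)\le R(\rho,BSC^*)\le R(\rho,W)\le R(\rho,BEC^*)\le R(\rho,BEC).$$
In Part 2, inequality (9) and Lemma 2 give the same chain reversed. In both parts, each outer inequality is strict when the corresponding inequality for $I_\rho$ is strict. ∎

### C. Extremality of Rényi Entropies

For a uniform input $X$, Arimoto's conditional Rényi entropy [8] of order $\alpha=1/(1+\rho)$ is $H_\alpha(X|Y)=\log2-I_\rho(W)$. Condition (6) says that the two orders sum to at least $\frac12$. So Theorem 1 takes the following form.

**Corollary 2.** *Let $\alpha,\beta>0$ with $\alpha+\beta\ge\frac12$. Among channels with a given $H_\alpha(X|Y)$, the BEC minimizes and the BSC maximizes $H_\beta(X|Y)$ if $\beta\le\alpha$. The roles are exchanged if $\beta\ge\alpha$.*

For $\alpha,\beta\ge\frac12$ this is the binary bound of [7].

### D. Sharpness of the Range

The constant $3$ is described in [1, Remark 2] as conservative. The next result shows that no larger constant works for all channels.

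**Proposition 1.** *If $\rho_1<\rho_2$ are not admissible, there are a B-DMC $W$ and a BSC with $I_{\rho_1}(W)=I_{\rho_1}(BSC)$ and $I_{\rho_2}(W)<I_{\rho_2}(BSC)$. This applies in particular to $\rho_1=3$ and any $\rho_2>3$.*

*Proof.* Put $a=1-\frac2{1+\rho_1}$ and $b=1-\frac2{1+\rho_2}$. Then $a<b$ and $a+b>1$, so by (2),
$$M_b(u)-M_a(u)=(b-a)(a+b-1)\frac{u^3}{6}+O(u^5)\tag{12}$$
is positive for small $u>0$. By (3), the ratio $h_{\rho_2}'/h_{\rho_1}'$ is strictly decreasing on some interval $(0,z_0)$. Hence $f=h_{\rho_2}\circ h_{\rho_1}^{-1}$ is strictly concave on $[0,t_0]$, where $t_0=h_{\rho_1}(z_0)$.

Let $W$ be a BSC with crossover probability $(1-z_0)/2$ whose output is erased with probability $\frac12$. Then $Z$ is uniform on $\{0,z_0\}$. Choose $BSC$ with $C_{\rho_1}(BSC)=C_{\rho_1}(W)=t_0/2$. We get
$$C_{\rho_2}(W)=\tfrac12f(t_0)<f(t_0/2)=C_{\rho_2}(BSC).\qquad∎$$

*Remark 3.* The first assertion of [7, Lemma 4], taken with $n=2$, would make $M_s(u)$ decreasing in $s$ for all $s<1$. By (12), this fails for pairs outside (6). The range $\alpha,\beta\ge\frac12$ quoted above is not affected.

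## IV. Conclusions

All the extremal inequalities of [1, Theorem 1], with the hypotheses oriented as in Corollary 1, follow from the convexity of $h_\mu\circ h_\lambda^{-1}$. That convexity holds exactly when $\lambda=\mu$, or when $\lambda<\mu$ and the two Rényi orders sum to at least $\frac12$. The thresholds $1$ and $3$ in the original statement are both instances of this one condition.

## Appendices

### Appendix I

*Proof of Lemma 1.* The function $h_\rho$ is continuous on $[0,1]$. Since $g(\rho,0)=1$ and $g(\rho,1)=2^{-\rho}$, we have $h_\rho(0)=0$ and $h_\rho(1)=1$, and the same holds for $h_0$. So it suffices to prove the assertions for $u>0$. We substitute $z=\tanh u$, so that $u$ is half the absolute log-likelihood ratio.

If $\rho=0$, then $h_0'(\tanh u)=u/\log2$, $s=-1$ and $M_{-1}(u)=u\cosh u$. Both sides of (3) equal $1/u$.

Let $\rho\ne0$, and put $\bar\alpha=1-\alpha=\rho\alpha$. From $1\pm z=e^{\pm u}/\cosh u$ we get $g(\rho,z)=\cosh^{1+\rho}(\alpha u)/\cosh u$. As $du/dz=\cosh^2u$,
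$$\frac{\partial g}{\partial z}=\cosh^\rho(\alpha u)\big[\sinh(\alpha u)\cosh u-\cosh(\alpha u)\sinh u\big]=-\cosh^\rho(\alpha u)\sinh(\bar\alpha u).$$
Thus
$$h_\rho'(\tanh u)=\frac{\cosh^\rho(\alpha u)\sinh(\bar\alpha u)}{1-2^{-\rho}}.$$
This is positive, because $\bar\alpha$ and $1-2^{-\rho}$ both have the sign of $\rho$. Its logarithmic derivative in $u$ is
$$\bar\alpha\tanh(\alpha u)+\bar\alpha\coth(\bar\alpha u)=\frac{\bar\alpha\cosh u}{\cosh(\alpha u)\sinh(\bar\alpha u)}.$$
Finally, $s=\bar\alpha-\alpha$ and $1+s=2\bar\alpha$, so
$$0<\frac{\cosh(\alpha u)\sinh(\bar\alpha u)}{\bar\alpha}=\frac{\sinh u+\sinh(su)}{1+s}=\sum_{n\ge0}\frac{1+s^{2n+1}}{1+s}\,\frac{u^{2n+1}}{(2n+1)!}=M_s(u).\qquad∎$$

### Appendix II

*Proof of Lemma 3.* Put $a=1-\frac2{1+\lambda}$ and $b=1-\frac2{1+\mu}$. Then $a\le b<1$, and admissibility means $a+b\le1$.

The function $f$ is continuous on $[0,1]$, and $f'(h_\lambda(z))=h_\mu'(z)/h_\lambda'(z)$ for $z\in(0,1)$. We must show that this ratio is nondecreasing. By (3), it is enough that $M_a(u)\ge M_b(u)$ for all $u>0$. The coefficients in (2) are
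$$1-s+s^2-\dots+s^{2n}=1-\sum_{k=0}^{n-1}s^{2k+1}(1-s),$$
so it is enough that, for every $k\ge0$,
$$a^{2k+1}(1-a)\le b^{2k+1}(1-b).$$

If $a<0$, this holds because $s^{2k+1}(1-s)$ increases to $0$ on $(-\infty,0]$ and is nonnegative on $[0,1)$.

If $a\ge0$, it is the product of the inequalities $0\le a^{2k}\le b^{2k}$ and $0\le a(1-a)\le b(1-b)$. The last of these holds because
$$b(1-b)-a(1-a)=(b-a)(1-a-b)\ge0.\qquad∎$$

## References

[1] M. Alsan, "Extremality for Gallager's reliability function $E_0$," arXiv:1312.4468, 2013. A journal version appeared in *IEEE Trans. Inf. Theory* in 2015. All numbering and comments here refer to the arXiv text.

[2] R. G. Gallager, *Information Theory and Reliable Communication*. New York: Wiley, 1968.

[3] S. Arimoto, "On the converse to the coding theorem for discrete memoryless channels," *IEEE Trans. Inf. Theory*, vol. 19, no. 3, 1973.

[4] E. Arıkan and E. Telatar, unpublished note, 2008, as reported in [1] and [5].

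[5] A. Guillén i Fàbregas, I. Land, and A. Martinez, "Extremes of error exponents," *IEEE Trans. Inf. Theory*, vol. 59, no. 4, 2013; arXiv:1212.1098.

[6] M. Alsan, "Extremality properties for Gallager's random coding exponent," in *Proc. IEEE Int. Symp. Inf. Theory*, 2012.

[7] Y. Sakai and K. Iwata, "Sharp bounds on Arimoto's conditional Rényi entropies between two distinct orders," arXiv:1702.00014, 2017.

[8] S. Arimoto, "Information measures and capacity of order $\alpha$ for discrete memoryless channels," in *Topics in Information Theory*, Colloq. Math. Soc. János Bolyai, vol. 16. Amsterdam: North-Holland, 1977.
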